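\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\aft}{aft}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[The local limit law of the major index]{On the local limit law of the major index on skew Young tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The major index of a random standard Young tableau of partition shape is asymptotically normal exactly when the number $m$ of cells outside a longest row or column tends to infinity \cite{BKS}. Much less is known about the individual probabilities, or about general skew shapes. Billey, Konvalinka and Swanson conjectured that each probability is within $O(1/(\sigma m))$ of the Gaussian density, where $\sigma$ is the standard deviation. Canfield, Janson and Zeilberger \cite{CJZ} had made the same conjecture for words. We prove both conjectures. Adapting the comparison of box splines with Gaussians in \cite{ShenXu}, we show that for partitions the differences of any fixed order of the probabilities are close to the corresponding derivative of a Gaussian, and we find the sharp asymptotic constant in the conjecture. We then use total positivity to extend the bound $O(1/(\sigma m))$ to every skew shape. This also determines the limit laws of the major index for arbitrary skew shapes.
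\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of standard Young tableaux with a given shape and a given major index. We first fix the terminology. A partition is identified with its Young diagram, drawn with the longest row on top. A {\em skew shape} $\theta=\alpha/\beta$ is the difference of two diagrams $\beta\subset\alpha$, and $\theta'$ is its transpose. Throughout, $n$ is the number of cells and $N:=\binom n2$.

A {\em standard tableau} $T$ of shape $\theta$ is a filling of the cells with $1,\ldots,n$ that increases along rows and down columns. The number of such tableaux is $f^\theta$. An entry $i$ is a {\em descent} of $T$ if $i+1$ lies in a lower row, and the {\em major index} $\maj(T)$ is the sum of the descents. Let $X_\theta$ be the major index of a uniformly random standard tableau of shape $\theta$, and put
$$
p_\theta(k):=\PP(X_\theta=k),\qquad \mu_\theta:=\E X_\theta,\qquad \sigma_\theta^2:=\Var X_\theta .
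$$
The parameter that governs $X_\theta$ was introduced in \cite{BKS}:
$$
\aft(\theta):=n-(\hbox{the largest number of cells in one row or one column of }\theta).
$$

The generating function of the major index is a specialization of the skew Schur function $s_\theta$ (see \cite[Proposition 7.19.11]{EC}):
\begin{equation}\label{eq:gf}
\sum_T q^{\maj(T)}=s_\theta(1,q,q^2,\ldots)\prod_{j=1}^n(1-q^j).
\end{equation}
For a partition $\lambda$, let $h_u:=\lambda_i+\lambda_j'-i-j+1$ be the hook length and $c_u:=j-i$ the content of the cell $u=(i,j)$. By Stanley's formula \cite[Corollary 7.21.5]{EC},
\begin{equation}\label{eq:hook}
\sum_T q^{\maj(T)}=q^{k_0}F_\lambda(q),\qquad F_\lambda(q):=\frac{\prod_{j=1}^n(1-q^j)}{\prod_{u\in\lambda}(1-q^{h_u})},
\end{equation}
where $k_0:=\sum_i(i-1)\lambda_i$. The coefficients of \eqref{eq:hook} are the multiplicities of the irreducible representation $\lambda$ of the symmetric group $S_n$ in the graded pieces of the coinvariant algebra. If $\theta$ consists of rows that share no column, then \eqref{eq:gf} is a $q$-multinomial coefficient, and $X_\theta$ is distributed as the number of inversions of a random word with prescribed letter multiplicities.

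Gaussian limits are known for many of these distributions. They were obtained for words in \cite{Diaconis,CJZ} and for two equal rows in \cite{CWW}, and polynomials with all zeros on the unit circle were studied in \cite{HZ}. Billey, Konvalinka and Swanson \cite{BKS} treated all partitions, and all skew shapes made of partitions placed along a diagonal. For these shapes, $X_\theta$ is asymptotically normal if and only if $\aft(\theta)\to\infty$. Large deviations for partitions are studied in \cite{MN}. At the level of single probabilities, the expected estimate is
\begin{equation}\label{eq:main}
\max_{k\in\Z}\Big|p_\theta(k)-\frac1{\sigma_\theta}G\Big(\frac{k-\mu_\theta}{\sigma_\theta}\Big)\Big|\leq\frac{C}{\sigma_\theta\aft(\theta)},\qquad G(x):=\frac{e^{-x^2/2}}{\sqrt{2\pi}},
\end{equation}
with an absolute constant $C$. Canfield, Janson and Zeilberger \cite{CJZ} conjectured \eqref{eq:main} for words, and proved it when the largest multiplicity is $O(e^{c\aft(\theta)})$ for a small constant $c>0$. An earlier local theorem for two letters is in \cite{Takacs}. For partitions, \eqref{eq:main} is the local limit conjecture of \cite{BKS}. We prove \eqref{eq:main} for all skew shapes. In this generality there is no product formula, and to our knowledge even the central limit theorem is new.

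Our starting point comes from spline theory. The Fourier transform of a univariate box spline is a product of functions $\sinc x:=(\sin x)/x$. Shen and Xu \cite[Section 3]{ShenXu} compare such a product with a Gaussian by expanding its logarithm near the origin and bounding it directly elsewhere. Their estimates survive multiplication by powers of the frequency, so that derivatives of the box spline are close to derivatives of the Gaussian. We apply this idea to \eqref{eq:hook}, which on the unit circle is a {\em quotient} of two sinc products. Two things have to be added: control of the small denominators, and a passage from partitions to skew shapes.

Section 2 has two parts. Sub-section 2.1 gives the sinc representation. Sub-section 2.2 writes the law of $X_\theta$ as a mixture over partitions and shows that the means and variances in this mixture are concentrated. In Section 3 we prove, for a partition with $m=\aft(\lambda)$ large, that the $\ell$th difference of $p_\lambda$ satisfies
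$$
\sigma_\lambda^{\ell+1}\Delta^\ell p_\lambda(k)=G^{(\ell)}(x)-\kappa_\lambda G^{(\ell+4)}(x)+O(m^{-2}),\qquad x=\frac{k+\ell/2-\mu_\lambda}{\sigma_\lambda},
$$
with an explicit $\kappa_\lambda$ of order $1/m$. Section 4 deduces \eqref{eq:main} for every skew shape.

\section{Properties of the major index}

This section collects the algebraic facts behind the later estimates. We write $A\lesssim B$ or $A=O(B)$ if $\abs A\leq CB$ with an absolute constant $C$. A subscript indicates a parameter on which $C$ may depend.

\subsection{Representing the characteristic function by sinc products}

For a partition $\lambda$ of $n$, set
$$
\varphi_\lambda(t):=\E e^{it(X_\lambda-\mu_\lambda)},\qquad c(\lambda):=\sum_{u\in\lambda}c_u,\qquad P_j:=\sum_{i=1}^ni^j-\sum_{u\in\lambda}h_u^j .
$$
When $\aft(\lambda)\geq1$, we also set $\kappa_\lambda:=P_4/(20P_2^2)$. The moment formulas below are known (see \cite{AR,BKS}), and the orders of $P_2$ and $P_4$ were found in \cite{BKS}. We give a short proof with explicit constants.

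\begin{thm}\label{th:sinc}
Let $\lambda$ be a partition of $n$ with $m=\aft(\lambda)\geq1$. There are positive integers $a_i,b_i$, $1\leq i\leq m$, with
\begin{equation}\label{eq:ab}
b_i\leq i\leq a_i\leq n,\qquad a_i\geq\max\{1,n-2m\}\geq\frac n{3m},
\end{equation}
such that
\begin{equation}\label{eq:sinc}
F_\lambda(q)=\prod_{i=1}^m\frac{1-q^{a_i}}{1-q^{b_i}},\qquad
\varphi_\lambda(t)=\prod_{i=1}^m\frac{\sinc(a_it/2)}{\sinc(b_it/2)}=\frac{\prod_{j=1}^n\sinc(jt/2)}{\prod_{u\in\lambda}\sinc(h_ut/2)}.
\end{equation}
Moreover, $\frac1{20m}\leq\kappa_\lambda\leq\frac2m$, and
\begin{gather}
\mu_\lambda=\frac{N-c(\lambda)}2,\qquad 12\sigma_\lambda^2=P_2=\sum_{j=0}^{n-1}j^2-\sum_{u\in\lambda}c_u^2,\label{eq:moments}\\
\frac{n^2m}{64}\leq\sigma_\lambda^2\leq\frac{n^2m}{12},\qquad 0\leq N-\abs{c(\lambda)}\leq nm.\label{eq:size}
\end{gather}
\end{thm}

\begin{proof}
Transposition preserves the hook lengths and changes the signs of the contents. So, except in the formula for $\mu_\lambda$, we may assume that $L:=\lambda_1\geq\lambda_1'$, that is, $m=n-L$. Let $\lambda^-$ be $\lambda$ without its first row.

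The hook lengths in the first row are $L$ distinct elements of $\{1,\ldots,n\}$. Let $a_1<\cdots<a_m$ be the other elements, and let $b_1\leq\cdots\leq b_m$ be the hook lengths of $\lambda^-$. If $\lambda^-$ is dismantled one corner at a time, the hook of the $i$th removed cell lies among the first $i$ removed cells. Hence $b_i\leq i$. The first row contains the hook lengths $1,\ldots,L-\lambda_2$, and $L-\lambda_2\geq n-2m$. This gives \eqref{eq:ab}.

The formulas \eqref{eq:sinc} follow from \eqref{eq:hook}. They give $P_j=\sum_i(a_i^j-b_i^j)$, $\mu_\lambda=k_0+P_1/2$ and $12\sigma_\lambda^2=P_2$. Now \eqref{eq:moments} follows from the identities
$$
\sum_uh_u=n+2k_0+c(\lambda),\qquad \sum_uh_u^2=n^2+\sum_uc_u^2,
$$
which hold for every partition (see the examples in \cite[Section I.1]{Macdonald}).

The first row has contents $0,\ldots,L-1$. If the other cells are read row by row, the $i$th of them has $\abs{c_u}\leq\min\{i,L-1\}\leq(L-1+i)/2$. Therefore
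$$
mn^2\geq P_2\geq\frac34\sum_{i=1}^m(L-1+i)^2\geq\frac{3m}4\Big(L+\frac{m-1}2\Big)^2\geq\frac{3mn^2}{16},
$$
and $c(\lambda)\geq\binom L2-\binom{m+1}2=N-nm$. Also $\abs{c(\lambda)}\leq N$, because $0\leq\mu_\lambda\leq N$. This proves \eqref{eq:size}. Finally,
$$
mn^4\geq P_4\geq\sum_{i=1}^m(a_i^2-b_i^2)^2\geq P_2^2/m,
$$
which gives the bounds on $\kappa_\lambda$.
\end{proof}

Note that \eqref{eq:moments} and \eqref{eq:size} remain true when $m=0$, that is, for a single row or column.

\subsection{Representing a skew shape as a mixture of partitions}

Write $s_\theta=\sum_\lambda g_\lambda s_\lambda$, where the $g_\lambda$ are nonnegative integers. Let $\Lambda$ be a random partition of $n$ with
$$
\PP(\Lambda=\lambda)=g_\lambda f^\lambda/f^\theta .
$$
The function $s_\theta$ is the sum, over standard tableaux, of the fundamental quasisymmetric functions of their descent sets \cite[Theorem 7.19.7]{EC}. Hence the descent set of a random tableau of shape $\theta$ can be sampled by choosing first $\Lambda$ and then a random tableau of shape $\Lambda$. In particular,
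\begin{equation}\label{eq:mix}
p_\theta(k)=\E\,p_\Lambda(k),\qquad\mu_\theta=\E\mu_\Lambda,\qquad\sigma_\theta^2=\E\sigma_\Lambda^2+\Var\mu_\Lambda .
\end{equation}
A mixture of Gaussians need not be close to a Gaussian. The next theorem shows that the components of this mixture are nearly alike.

\begin{thm}\label{th:mix}
Let $\theta$ be a skew shape with $n\geq6$ cells and $m=\aft(\theta)\geq1$. Then
\begin{enumerate}
\item[(i)] $\aft(\Lambda)\leq m$, $\ \E\aft(\Lambda)\geq m/5$, and $\ \PP(\aft(\Lambda)<m/4)\leq8/m^2$;
\item[(ii)] $\Var\mu_\Lambda\leq n^2/8$ and $\Var(\sigma_\Lambda^2)\lesssim n^4m$;
\item[(iii)] $n^2m/320\leq\sigma_\theta^2\leq n^2m/4$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas, one for the means and one for the variances.

\begin{lem}\label{le:content}
Let $r_1,\ldots,r_R$ be the row lengths of $\theta=\alpha/\beta$, empty rows included. Then
$$
\E\,c(\Lambda)\leq\sum_{j=1}^R\binom{r_j}2,\qquad\Var c(\Lambda)\leq N-\abs{\E\,c(\Lambda)} .
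$$
\end{lem}

\begin{proof}
Put $x_i:=\alpha_i-i$ and $y_j:=\beta_j-j$. Both sequences are strictly decreasing, and $x_j-y_j=r_j$. For $y\in\Z$, let $v(y)$ be the column vector with entries $1/(x_i-y)!$, where $1/k!:=0$ for $k<0$. Let $M$ be the matrix with columns $v(y_1),\ldots,v(y_R)$. Aitken's formula \cite[Corollary 7.16.3]{EC} says that $\det M=f^\theta/n!$. More generally,
\begin{equation}\label{eq:tp}
\det\big(v(z_1),\ldots,v(z_R)\big)\geq0\qquad\hbox{for all integers }z_1\geq\cdots\geq z_R .
\end{equation}
Indeed, this determinant vanishes if two of the $z_j$ coincide or if some $z_j>x_j$, and otherwise it is Aitken's determinant of a skew shape.

We first express the moments of $c(\Lambda)$ through $M$. Let $K$ be the sum of all transpositions in $S_n$. It acts on the irreducible representation $\lambda$ as the scalar $c(\lambda)$ (see \cite{Ingram}). So the character $\chi^\theta:=\sum_\lambda g_\lambda\chi^\lambda$ satisfies $\chi^\theta(K^j)=f^\theta\,\E[c(\Lambda)^j]$.

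By the Jacobi--Trudi identity, $\chi^\theta=\sum_{w\in S_R}{\rm sgn}(w)\eta_w$. Here $\eta_w$ is the permutation character on words having $x_{w(j)}-y_j$ letters equal to $j$, and $\eta_w=0$ if one of these numbers is negative. There are $n!\prod_jM_{w(j),j}$ such words. Each of them is fixed by
$$
Q(w):=\sum_j\binom{x_{w(j)}-y_j}2
$$
transpositions, and the other $N-Q(w)$ transpositions send it to distinct words. Thus the diagonal entries of $K$ and $K^2$ on these words are $Q$ and $Q^2+N-Q$.

For a function $Z$ on $S_R$, define the signed average
$$
\langle Z\rangle:=\frac1{\det M}\sum_w{\rm sgn}(w)Z(w)\prod_jM_{w(j),j}.
$$
Let $U(w):=\sum_jx_{w(j)}y_j$. Since $Q+U$ does not depend on $w$, we obtain
\begin{equation}\label{eq:signed}
\begin{aligned}
\E\,c(\Lambda)&=\langle Q\rangle=Q({\rm id})-\big(\langle U\rangle-U({\rm id})\big),\\
\Var c(\Lambda)&=N-\E\,c(\Lambda)+\langle U^2\rangle-\langle U\rangle^2 .
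\end{aligned}
\end{equation}

Let $A:=\diag(x_i)$ and $B:=\diag(y_j)$. Since $Av(y)=yv(y)+v(y+1)$, we have $M^{-1}AM=B+Y$. By Cramer's rule, $Y_{kj}\det M$ is the determinant of $M$ with its $k$th column replaced by $v(y_j+1)$. The numbers $\langle U\rangle$ and $\langle U^2\rangle-\langle U\rangle^2$ are the first two derivatives at $s=0$ of $\ln\det(M_{ij}e^{sx_iy_j})$. The first two derivatives of the matrix itself are $AMB$ and $A^2MB^2$. Hence
\begin{align*}
\langle U\rangle&=\tr\big((B+Y)B\big)=\sum_jy_j(y_j+Y_{jj}),\\
\langle U^2\rangle-\langle U\rangle^2&=\tr\big((B+Y)^2B^2\big)-\tr\big(((B+Y)B)^2\big)=\sum_{j<k}Y_{jk}Y_{kj}(y_j-y_k)^2 .
\end{align*}

We now bound the variance. Let $j<k$. In the determinant for $Y_{kj}$, the arguments become weakly decreasing when the new column $v(y_j+1)$ is moved from position $k$ to position $j$. In the determinant for $Y_{jk}$, this happens when $v(y_k+1)$ is moved from position $j$ to position $k-1$. By \eqref{eq:tp},
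$$
(-1)^{k-j}Y_{kj}\geq0,\qquad(-1)^{k-j-1}Y_{jk}\geq0 .
$$
So $Y_{jk}Y_{kj}\leq0$, and \eqref{eq:signed} gives $\Var c(\Lambda)\leq N-\E\,c(\Lambda)$. Replacing $\theta$ by $\theta'$ replaces $\Lambda$ by $\Lambda'$ and changes the sign of $c(\Lambda)$. The second assertion follows.

We turn to the mean. By Aitken's formula, $Y_{jj}/n$ is the probability that the entry $1$ of a random tableau lies in row $j$. In particular $\sum_jY_{jj}=n$. We claim that
\begin{equation}\label{eq:ideal}
\sum_{j\leq k}Y_{jj}\geq\sum_{j\leq k}r_j,\qquad1\leq k\leq R.
\end{equation}
Given this, summation by parts shows that $\langle U\rangle-U({\rm id})=\sum_jy_j(Y_{jj}-r_j)\geq0$, and the first assertion follows from \eqref{eq:signed}.

To verify \eqref{eq:ideal}, let $I$ be the set of cells in the first $k$ rows; we may assume $I\neq\emptyset$. Let $\mathcal O\subset[0,1]^\theta$ consist of the points that increase along rows and down columns, and let $z$ be uniform in $\mathcal O$. The relative order of the coordinates of $z$ is a uniform standard tableau. It is independent of the sorted coordinates, which are distributed as the order statistics of $n$ independent uniform variables. Thus, as $s\to0$,
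$$
\PP\big(\min_{u\in I}z_u<s\big)=s\sum_{j\leq k}Y_{jj}+O_n(s^2).
$$
Consider the map that replaces $z_u$ by $(z_u-s)/(1-s)\leq z_u$ for $u\in I$ and keeps the other coordinates. It sends $\{z\in\mathcal O:\min_Iz_u\geq s\}$ into $\mathcal O$ and multiplies volume by $(1-s)^{-\abs I}$. So the probability above is at least $1-(1-s)^{\abs I}$. Dividing by $s$ and letting $s\to0$ gives \eqref{eq:ideal}.
\end{proof}

For $1\leq i\leq n-2$, let $E_i$ be the event that exactly one of $i$ and $i+1$ is a descent. Let $V$ be the number of events $E_i$ that occur.

\begin{lem}\label{le:turns}
Let $n\geq6$. For a random tableau of partition shape $\lambda$, one has $\E V=24\sigma_\lambda^2/(n(n-1))$. For a random tableau of any skew shape, one has $\Var V\lesssim\E V$.
\end{lem}

\begin{proof}
Let $S\subset\{1,\ldots,n-1\}$, and cut $1,\ldots,n$ into blocks by joining $i$ to $i+1$ for each $i\in S$. By \cite[Theorem 7.19.7]{EC}, the number of tableaux with no descent in $S$ is the coefficient in $s_\theta$ of the monomial whose exponents are the block sizes. As $s_\theta$ is symmetric, the order of the blocks is irrelevant. By inclusion--exclusion, $\PP(E_i)$ is the same for all $i$, and $\PP(E_i\cap E_j)$ is the same for all pairs with $\abs{i-j}\geq3$.

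For a partition $\lambda$, the event $E_1$ says that $1,2,3$ fill the shape $(2,1)$. Restricting $\chi^\lambda$ to $S_3$ gives $\PP(E_1)=\frac23(1-\chi^\lambda((123))/f^\lambda)$. Frobenius' formula for a $3$-cycle (see \cite{Ingram}) reads
$$
\frac{n(n-1)(n-2)}3\cdot\frac{\chi^\lambda((123))}{f^\lambda}=\sum_uc_u^2-N .
$$
Together with \eqref{eq:moments}, this yields $24\sigma_\lambda^2=n(n-1)(n-2)\PP(E_1)$, which is the first assertion.

For the second assertion we use the following theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}: for any skew shapes $\alpha/\beta$ and $\gamma/\delta$, the difference
$$
s_{(\alpha\cup\gamma)/(\beta\cup\delta)}\,s_{(\alpha\cap\gamma)/(\beta\cap\delta)}-s_{\alpha/\beta}\,s_{\gamma/\delta}
$$
is a nonnegative combination of Schur functions. Here unions and intersections are those of diagrams. Take $\theta=\alpha/\beta$ and $\beta\subset\delta\subset\gamma\subset\alpha$, where $\delta/\beta$ and $\alpha/\gamma$ have three cells each. The exponential specialization is a ring homomorphism that sends $s_\vartheta$ to $f^\vartheta/\abs\vartheta!$ for every skew shape $\vartheta$. Applying it, we get
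$$
\frac{f^{\gamma/\delta}}{f^\theta}\leq\frac{n!\,(n-6)!}{((n-3)!)^2}\cdot\frac{f^{\alpha/\delta}}{f^\theta}\cdot\frac{f^{\gamma/\beta}}{f^\theta}.
$$
The left side is the probability that $1,2,3$ occupy prescribed admissible positions in $\delta/\beta$ and $n-2,n-1,n$ occupy prescribed admissible positions in $\alpha/\gamma$. The last two factors are the probabilities of these two events separately. Summing over the positions that realize $E_1$ and $E_{n-2}$, we obtain
$$
\PP(E_1\cap E_{n-2})\leq\big(1+O(1/n)\big)\PP(E_1)\PP(E_{n-2}).
$$
Each $i$ has at most five indices $j$ with $\abs{i-j}\leq2$. Therefore $\Var V\leq5\,\E V+O((\E V)^2/n)\lesssim\E V$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:mix}}]
If $g_\lambda>0$, then $s_\theta$ contains a monomial in $\lambda_1'$ variables, so no column of $\theta$ is longer than $\lambda_1'$. By transposition, no row of $\theta$ is longer than $\lambda_1$. Hence $\aft(\Lambda)\leq m$.

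Put $\bar c:=\abs{\E\,c(\Lambda)}$. All rows and columns of $\theta$ have at most $n-m$ cells. Lemma \ref{le:content}, applied to $\theta$ and $\theta'$, gives
$$
\bar c\leq\frac{n(n-m-1)}2=N-\frac{nm}2,\qquad\Var c(\Lambda)\leq N-\bar c\leq\frac{n^2}2 .
$$
By \eqref{eq:size}, $\aft(\Lambda)<m/4$ forces $\abs{c(\Lambda)}>N-nm/4\geq\bar c+nm/4$. By Chebyshev's inequality, this has probability at most $8/m^2$. Again by \eqref{eq:size},
$$
\E\aft(\Lambda)\geq\frac{\E[N^2-c(\Lambda)^2]}{2Nn}\geq\frac{(N-\bar c)(N+\bar c-1)}{2Nn}\geq\frac{m(N-1)}{4N}\geq\frac m5 .
$$
This proves (i).

By \eqref{eq:moments}, $\Var\mu_\Lambda=\frac14\Var c(\Lambda)\leq n^2/8$. The variable $V$ depends only on the descent set, so Lemma \ref{le:turns} gives $\sigma_\Lambda^2=\frac{n(n-1)}{24}\E[V\mid\Lambda]$. Since $\sigma_\Lambda^2\leq n^2m/12$, we have $\E V\leq3m$. Hence $\Var(\sigma_\Lambda^2)\leq n^4\Var V\lesssim n^4m$, which proves (ii). Part (iii) follows from (i), (ii), \eqref{eq:size} and \eqref{eq:mix}.
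\end{proof}

\section{The asymptotic behavior of the major index on partitions}

In this section $\lambda$ is a partition of $n$ with $m=\aft(\lambda)\geq1$, and we drop the subscript $\lambda$. Transposition only translates $p$ by an integer, so we assume that $L:=\lambda_1\geq\lambda_1'$.

\subsection{The decay of the characteristic function}

The Fourier transform of a box spline is small away from the origin because each of its factors is. This argument is not available for \eqref{eq:sinc}, whose denominator vanishes at many points. The decay nevertheless holds.

\begin{thm}\label{th:decay}
For every $A>0$ there is an $m_1(A)$ such that, if $m\geq m_1(A)$, then
$$
\abs{\varphi(t)}\leq(mn\abs t)^{-A}\qquad\hbox{for }\ \frac{2\pi}n\leq\abs t\leq\pi .
$$
\end{thm}

We avoid the small denominators by moving inside the unit disk. If $\abs z=\abs{z_0}=1$ and $0<\rho<1$, then $\abs{\rho z-z_0}^2=(1-\rho)^2+\rho\abs{z-z_0}^2$. The polynomial $F_\lambda$ has degree $P_1\leq nm$, and all its zeros lie on the unit circle. So, for $q=\rho e^{it}$ and $0\leq t\leq\pi$,
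\begin{equation}\label{eq:inside}
\abs{\varphi(t)}\leq\rho^{-P_1/2}\,\frac{\abs{F_\lambda(q)}}{F_\lambda(1)},\qquad\abs{1-q}\geq\frac{2\sqrt\rho\,t}\pi .
\end{equation}
The next two lemmas deal with a short and a long first row, respectively.

\begin{lem}\label{le:short}
If $L\leq n^{2/3}$ and $n$ is sufficiently large, then $\abs{\varphi(t)}\leq0.91^n$ for $2\pi/n\leq t\leq\pi$.
\end{lem}

\begin{proof}
All hook lengths are at most $H:=2n^{2/3}$. Suppose first that $t\leq1/H$. Then $\sinc(h_ut/2)\geq\sinc(1/2)\geq23/24$, while
$$
\prod_{j=1}^n\abs{\sinc(jt/2)}\leq\frac{(2/t)^n}{n!}\leq\Big(\frac{2e}{nt}\Big)^n\leq\Big(\frac e\pi\Big)^n .
$$
Since $24e/(23\pi)<0.91$, the claim follows from \eqref{eq:sinc}.

Suppose next that $t\geq1/H$. Take $\rho:=e^{-1/n}$, $q:=\rho e^{it}$ and $\tau:=n^{-1/2}$. The Cauchy identity, a sum over all partitions $\nu$, gives
$$
\sum_\nu\tau^{\abs\nu}\abs{s_\nu(1,q,q^2,\ldots)}^2=\exp\Big(\sum_{j\geq1}\frac{\tau^j}{j\abs{1-q^j}^2}\Big).
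$$
By \eqref{eq:inside}, the term $j=1$ in the exponent is $O(\tau H^2)=O(n)$. Since $\abs{1-q^j}\geq1-\rho\geq1/(2n)$, the other terms add up to $O(n^2\tau^2)=O(n)$. Keeping only $\nu=\lambda$ on the left, we get
$$
\abs{s_\lambda(1,q,q^2,\ldots)}\leq e^{O(n)}n^{n/4}.
$$
Now combine \eqref{eq:gf}, \eqref{eq:hook} and \eqref{eq:inside}. Since $k_0+P_1/2=\mu\leq n^2/2$ and $F_\lambda(1)\geq n!/H^n\geq(n^{1/3}/(2e))^n$, we find that
$$
\abs{\varphi(t)}\leq\frac{e^{n/2}\,2^n\,\abs{s_\lambda(1,q,q^2,\ldots)}}{F_\lambda(1)}\leq e^{O(n)}n^{-n/12}.
$$
This is less than $0.91^n$ for large $n$.
\end{proof}

\begin{lem}\label{le:long}
Let $r:=\min\{m,L\}$. For $2\pi/n\leq t\leq\pi$,
$$
\abs{\varphi(t)}\lesssim(12m^2)^{\sqrt m}\,\min\Big\{\sqrt r\,e^{-r/6},\ \Big(\frac{18}{nt}+5\sqrt{\frac rn}\Big)^r\Big\}.
$$
\end{lem}

\begin{proof}
The hook length of the cell $(1,j)$ exceeds $L$ only if $\lambda_j'>j$, and then $\lambda^-$ contains a $j\times j$ square. So the first row has $d\leq\sqrt m$ hook lengths $u_1,\ldots,u_d$ larger than $L$, and it misses exactly $d$ values $v_1,\ldots,v_d$ in $\{1,\ldots,L\}$. Thus
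$$
F_\lambda(q)=F_{\lambda^-}(q)\binom nr_q\ \prod_{i=1}^d\frac{1-q^{v_i}}{1-q^{u_i}},
$$
where $\binom nr_q$ is the $q$-binomial coefficient.

Take $\rho:=e^{-1/(nm)}$ and $q:=\rho e^{it}$. Each $v_i$ is one of $a_1,\ldots,a_m$, so $v_i\geq n/(3m)$. Also $\abs{1-q^{u_i}}\geq1-\rho^{u_i}\geq u_i/(2nm)$. Hence
$$
\frac{u_i}{v_i}\,\Big|\frac{1-q^{v_i}}{1-q^{u_i}}\Big|\leq12m^2 .
$$
The coefficients of $F_{\lambda^-}$ are nonnegative, so $\abs{F_{\lambda^-}(q)}\leq F_{\lambda^-}(1)$. By \eqref{eq:inside},
\begin{equation}\label{eq:peel}
\abs{\varphi(t)}\leq e^{1/2}(12m^2)^{\sqrt m}\,W,\qquad W:=\Big|\binom nr_q\Big|\Big/\binom nr .
\end{equation}

We estimate $W$ by coefficient extraction, a device used for sampling without replacement in \cite{ER}. Since $n\geq3$, \eqref{eq:inside} gives
$$
\gamma:=\frac1n\Big|\sum_{j=0}^{n-1}q^j\Big|\leq\frac2{n\abs{1-q}}\leq\frac4{nt}\leq\frac23 .
$$
The coefficient of $z^r$ in $\prod_{j=0}^{n-1}(1+zq^j)$ is $q^{r(r-1)/2}\binom nr_q$. On the circle $\abs z=\tau$, the average of $\abs{1+zq^j}^2$ over $j$ is at most $1+2\gamma\tau+\tau^2$. By the arithmetic--geometric mean inequality and Cauchy's estimate,
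$$
W\leq e^{1/2}\binom nr^{-1}\tau^{-r}(1+2\gamma\tau+\tau^2)^{n/2}\qquad\hbox{for every }\tau>0 .
$$

First take $\tau=r/(n-r)$. Stirling's formula gives $\tau^{-r}(1+\tau)^n\lesssim\sqrt r\binom nr$. Since $r\leq n/2$,
$$
W\lesssim\sqrt r\,\Big(1-2(1-\gamma)\frac{r(n-r)}{n^2}\Big)^{n/2}\leq\sqrt r\,e^{-r/6}.
$$
Next take $\tau=(r/n)/(\gamma+\sqrt{r/n})$. Then $n\gamma\tau\leq r$ and $n\tau^2\leq r$. Since $\binom nr\geq(n/r)^r$,
$$
W\lesssim e^{3r/2}\big(\gamma+\sqrt{r/n}\big)^r\leq\Big(\frac{18}{nt}+5\sqrt{\frac rn}\Big)^r .
$$
Inserting these two bounds in \eqref{eq:peel} completes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:decay}}]
As $\varphi$ is even, let $t>0$, and put $y:=nt$. All inequalities below hold once $m$ is large in terms of $A$. If $L\leq n^{2/3}$, then Lemma \ref{le:short} gives $\abs{\varphi(t)}\leq0.91^n\leq(\pi n^2)^{-A}\leq(my)^{-A}$.

Let $L>n^{2/3}$. Then $r\geq m^{2/3}$, and the first bound of Lemma \ref{le:long} gives $\abs{\varphi(t)}\leq\exp(-m^{2/3}/7)\leq m^{-4A}$. This settles the case $y\leq m^3$.

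If $y>m^3$, then $n\geq y/\pi>m^3/\pi$. Hence $r=m$ and $\sqrt{r/n}\leq\sqrt\pi\,y^{-1/3}$. The second bound of Lemma \ref{le:long} gives $\abs{\varphi(t)}\leq y^{\sqrt m-m/4}\leq y^{-2A}\leq(my)^{-A}$.
\end{proof}

\subsection{The asymptotic expansion of the probabilities and their differences}

Let $\Delta p(k):=p(k+1)-p(k)$. The following result is a discrete counterpart of the approximation of derivatives of box splines in \cite{ShenXu}. Since $\kappa\leq2/m$, its case $\ell=0$ proves the conjecture of \cite{BKS}.

\begin{thm}\label{th:expansion}
For every integer $\ell\geq0$ there is an $m_0(\ell)$, with $m_0(0)=1$, such that the following holds. If $m\geq m_0(\ell)$, $k\in\Z$ and $x=(k+\ell/2-\mu)/\sigma$, then
$$
\big|\sigma^{\ell+1}\Delta^\ell p(k)-G^{(\ell)}(x)+\kappa\,G^{(\ell+4)}(x)\big|\lesssim_\ell\frac1{m^2}.
$$
\end{thm}

Theorem \ref{th:decay} takes care of the high frequencies. The low frequencies are handled by the next lemma, which follows the treatment of sinc products in \cite[Lemma 5]{ShenXu}.

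\begin{lem}\label{le:low}
For $\abs\omega<2\pi\sigma/n$, one has $0\leq\varphi(\omega/\sigma)\leq e^{-\omega^2/2}$ and
$$
\big|\varphi(\omega/\sigma)-(1-\kappa\omega^4)e^{-\omega^2/2}\big|\lesssim m^{-2}(1+\omega^8)e^{-\omega^2/2}.
$$
\end{lem}

\begin{proof}
For $\abs x<\pi$ we have $\ln\sinc x=-\sum_{j\geq1}\frac{\zeta(2j)}j(x/\pi)^{2j}$. With $t=\omega/\sigma$, \eqref{eq:sinc} gives
$$
\varphi(t)=e^{-\omega^2/2-S},\qquad S:=\sum_{j\geq2}\frac{\zeta(2j)}jP_{2j}\Big(\frac t{2\pi}\Big)^{2j}.
$$
By \eqref{eq:ab}, $0\leq P_{2j}\leq mn^{2j}$. So $S\geq0$, which is the first claim.

The term $j=2$ of $S$ equals $P_4t^4/2880=\kappa\omega^4$, and $(nt)^2\leq64\omega^2/m$ by \eqref{eq:size}. If $n\abs t\leq\pi$, it follows that $S\lesssim\omega^4/m$ and $S-\kappa\omega^4\lesssim\omega^6/m^2$. The second claim then follows from $\abs{e^{-S}-1+S}\leq S^2/2$. If $n\abs t>\pi$, then $m^2\lesssim\omega^4$, and the second claim follows from the first.
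\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:expansion}}]
Assume first that $m\geq m_1(\ell+4)$. By Fourier inversion,
\begin{align*}
\sigma^{\ell+1}\Delta^\ell p(k)&=\frac1{2\pi}\int_{\abs\omega\leq\pi\sigma}(-i\omega)^\ell\,\sinc^\ell\Big(\frac\omega{2\sigma}\Big)\,\varphi\Big(\frac\omega\sigma\Big)e^{-i\omega x}\,d\omega,\\
G^{(\ell)}(x)-\kappa G^{(\ell+4)}(x)&=\frac1{2\pi}\int_\R(-i\omega)^\ell(1-\kappa\omega^4)e^{-\omega^2/2}e^{-i\omega x}\,d\omega .
\end{align*}
We split both integrals at $\Omega:=2\pi\sigma/n\geq\pi\sqrt m/4$.

For $\abs\omega<\Omega$ we have $1-\sinc^\ell(\omega/(2\sigma))\lesssim_\ell\omega^2/\sigma^2\lesssim\omega^2/m^3$. By Lemma \ref{le:low}, the two integrals over this range differ by $O_\ell(m^{-2})$. The part of the second integral over $\abs\omega\geq\Omega$ is a Gaussian tail, and is $O_\ell(m^{-2})$ as well. For $\Omega\leq\abs\omega\leq\pi\sigma$ we have $mn\abs\omega/\sigma\geq\sqrt m\,\abs\omega$, so Theorem \ref{th:decay} gives
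$$
\abs\omega^\ell\abs{\varphi(\omega/\sigma)}\leq m^{-2}\omega^{-4}.
$$
This range contributes $O(m^{-2})$, and the asserted estimate follows.

We are left with $\ell=0$ and $m<m_1(4)$. Here it suffices to show that $\sigma p(k)\lesssim1$. For $j\leq nm$, the coefficient of $q^j$ in $\prod_{i=1}^m(1-q^{b_i})^{-1}$ is at most $(nm+1)^{m-1}$. By \eqref{eq:sinc}, every coefficient of $F_\lambda$ is therefore at most $2^m(nm+1)^{m-1}$. On the other hand, $F_\lambda(1)=\prod_ia_i/b_i\geq(n/(3m^2))^m$. As $m$ is bounded, $p(k)\lesssim1/n\lesssim1/\sigma$.
\end{proof}

The expansion also gives the exact size of the error in \eqref{eq:main}. Define
$$
\varepsilon(\lambda):=m\cdot\max_{k\in\Z}\Big|\sigma p(k)-G\Big(\frac{k-\mu}\sigma\Big)\Big| .
$$

\begin{cor}\label{co:sharp}
One has $\varepsilon(\lambda)=3m\kappa/\sqrt{2\pi}+O(1/m)$, and
$$
\liminf_{\aft(\lambda)\to\infty}\varepsilon(\lambda)=\frac3{20\sqrt{2\pi}},\qquad\limsup_{\aft(\lambda)\to\infty}\varepsilon(\lambda)=\frac{27}{100\sqrt{2\pi}} .
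$$
In particular, the order of the error in \eqref{eq:main} cannot be improved.
\end{cor}

\begin{proof}
The maximum of $\abs{G^{(4)}}$ is $G^{(4)}(0)=3/\sqrt{2\pi}$, and the points $(k-\mu)/\sigma$ have spacing $1/\sigma\lesssim1/m$. This gives the first formula.

Consider now a sequence of partitions with $m\to\infty$. After passing to a subsequence, $\lambda_i/n$ and $\lambda_i'/n$ converge for every $i$. Let $x$ be the largest of all these limits, and let $\Sigma_j$ be the sum of their $j$th powers. Then $\Sigma_1\leq1$ and $m/n\to1-x$. If $x=1$, then $a_i/n\to1$ and $b_i/n\to0$ uniformly in $i$, by \eqref{eq:ab}. Hence $m\kappa\to1/20$, the smallest value allowed by Theorem \ref{th:sinc}.

Let $x<1$, and fix an integer $J$. A cell beyond column $J$ has at most $n/J$ cells below it, and a cell beyond row $J$ has at most $n/J$ cells to its right. So, for $j=2,4$,
$$
\frac1{n^{j+1}}\sum_uh_u^j=\frac1{j+1}\sum_{i\leq J}\Big(\Big(\frac{\lambda_i}n\Big)^{j+1}+\Big(\frac{\lambda_i'}n\Big)^{j+1}\Big)+O(1/J)+o(1).
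$$
Letting $J\to\infty$, we get $P_j/n^{j+1}\to(1-\Sigma_{j+1})/(j+1)$. Hence
\begin{equation}\label{eq:limit}
m\kappa\to\frac9{100}\cdot\frac{(1-x)(1-\Sigma_5)}{(1-\Sigma_3)^2}.
\end{equation}
The last fraction equals $1$ for square shapes, and it never exceeds $1$. Indeed, if $x\leq1/2$, then $\Sigma_3\leq x^2\leq x/2$, so $(1-\Sigma_3)^2\geq1-x$. If $x>1/2$, then $1-\Sigma_3\geq3x(1-x)$ and $1-\Sigma_5\leq1-x^5$, so the fraction is at most $(x^{-2}+x^{-1}+1+x+x^2)/9\leq1$.
\end{proof}

\begin{remark}
With $x=(k-\mu)/\sigma$ and $m$ large, the cases $\ell=0,1,2$ of Theorem \ref{th:expansion} give
\begin{align*}
p(k)^2-p(k-1)p(k+1)&=\Delta p(k)\,\Delta p(k-1)-p(k)\,\Delta^2p(k-1)\\
&=\sigma^{-4}\big(G(x)^2+O(1/m)\big).
\end{align*}
Thus, for every partition with $m$ large enough, $p$ is strictly log-concave on the range $\abs{k-\mu}\leq\sigma\sqrt{(\ln m)/2}$. Log-concavity near the center was studied for words in \cite{CJZ}. We make no claim about the tails.
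\end{remark}

\section{Skew shapes}

By Theorem \ref{th:expansion}, the typical component of the mixture \eqref{eq:mix} is nearly Gaussian. By Theorem \ref{th:mix}, these Gaussians nearly coincide. Together they give the main result of the paper.

\begin{thm}\label{th:skew}
There is an absolute constant $C$ such that every skew shape $\theta$ with $\aft(\theta)\geq1$ satisfies
$$
\max_{k\in\Z}\Big|p_\theta(k)-\frac1{\sigma_\theta}G\Big(\frac{k-\mu_\theta}{\sigma_\theta}\Big)\Big|\leq\frac C{\sigma_\theta\aft(\theta)} .
$$
\end{thm}

The single row and the single column contribute point masses to the mixture, and we dispose of them first.

\begin{lem}\label{le:atoms}
If $n\geq6$ and $m=\aft(\theta)\geq1$, then $\PP(\aft(\Lambda)=0)\lesssim1/(nm^{3/2})$.
\end{lem}

\begin{proof}
The number $g_{(n)}$ counts the semistandard fillings of $\theta$ with all entries equal to $1$, so $g_{(n)}\leq1$. By transposition, $g_{(1^n)}\leq1$. The probability in question is therefore at most $2/f^\theta$.

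By Theorem \ref{th:mix}(i), there is a $\lambda$ with $g_\lambda\geq1$ and $\aft(\lambda)\geq m/5$. The value $k_0$ in \eqref{eq:hook} is attained, so $1/f^\theta\leq1/f^\lambda\leq p_\lambda(k_0)$. By \eqref{eq:ab}, $P_2\leq2nP_1$. Hence
$$
\frac{\mu_\lambda-k_0}{\sigma_\lambda}=\frac{P_1}{2\sigma_\lambda}\geq\frac{3\sigma_\lambda}n\geq\frac38\sqrt{\aft(\lambda)} .
$$
Theorem \ref{th:expansion} now gives $p_\lambda(k_0)\lesssim1/(\sigma_\lambda\aft(\lambda))\lesssim1/(nm^{3/2})$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th:skew}}]
Let $m:=\aft(\theta)$. We have $\sigma_\theta>0$. Otherwise $\Lambda$ would be a fixed single row or column, so that $\abs{\E\,c(\Lambda)}=N$, contrary to Lemma \ref{le:content}. If $n\leq5$, then $\sigma_\theta$ and $m$ are bounded and the estimate is trivial. So let $n\geq6$, and set
$$
s:=n\sqrt m,\qquad v_0:=\frac{\sigma_\theta^2}{s^2},\qquad\xi:=\frac{\mu_\Lambda-\mu_\theta}s,\qquad\eta:=\frac{\sigma_\Lambda^2-\sigma_\theta^2}{s^2}.
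$$
Let $\Gamma$ be the event $\aft(\Lambda)\geq m/4$. By Theorem \ref{th:mix} and \eqref{eq:mix}, we have $1/320\leq v_0\leq1/4$ and
$$
\E\xi=0,\qquad-\E\eta=\E\xi^2\leq\frac1{8m},\qquad\E\eta^2\lesssim\frac1m,\qquad\PP(\Gamma^c)\leq\frac8{m^2}.
$$
The Cauchy--Schwarz inequality on $\Gamma^c$ then gives
\begin{equation}\label{eq:linear}
\abs{\E[\xi\,1_\Gamma]}+\abs{\E[\eta\,1_\Gamma]}\lesssim\frac1m .
\end{equation}

Fix $k\in\Z$. If $\aft(\Lambda)\geq1$, then Theorem \ref{th:expansion} gives $p_\Lambda(k)\lesssim1/\sigma_\Lambda\lesssim1/n$. Together with Lemma \ref{le:atoms}, this shows that
\begin{equation}\label{eq:bad}
s\,\E[p_\Lambda(k)1_{\Gamma^c}]\lesssim s\Big(\frac1{nm^2}+\frac1{nm^{3/2}}\Big)\lesssim\frac1m .
\end{equation}

To treat $\Gamma$, put $z:=(k-\mu_\theta)/s$ and
$$
\Phi(a,v):=v^{-1/2}\,G\big((z-a)/\sqrt v\big).
$$
On the half-plane $v\geq1/320$, the function $\Phi$ and its partial derivatives of order at most two are bounded, uniformly in $z$. On $\Gamma$ we have $v_0+\eta=\sigma_\Lambda^2/s^2\geq1/256$, by \eqref{eq:size}. So, on $\Gamma$, Theorem \ref{th:expansion} and Taylor's formula give
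\begin{align*}
s\,p_\Lambda(k)&=\Phi(\xi,v_0+\eta)+O(1/m)\\
&=\Phi(0,v_0)+\xi\,\partial_a\Phi(0,v_0)+\eta\,\partial_v\Phi(0,v_0)+O(\xi^2+\eta^2+1/m).
\end{align*}
We multiply by $1_\Gamma$, take expectations, and use \eqref{eq:mix}, \eqref{eq:linear} and \eqref{eq:bad}. The result is
$$
s\,p_\theta(k)=\Phi(0,v_0)+O(1/m).
$$
Since $\Phi(0,v_0)/s=\sigma_\theta^{-1}G((k-\mu_\theta)/\sigma_\theta)$ and $\sigma_\theta\leq s$, the theorem follows.
\end{proof}

Two classical statistics are special cases. Part (i) below is the conjecture of \cite{CJZ}.

\begin{cor}\label{co:words}
The number of inversions, with its own mean $\mu$ and standard deviation $\sigma$, has point probabilities within $C/(\sigma m)$ of $\sigma^{-1}G((k-\mu)/\sigma)$ in each of the following cases, provided that $m\geq1$:
\begin{enumerate}
\item[(i)] a uniformly random word with letter multiplicities $r_1,\ldots,r_R$, where $m=\sum_jr_j-\max_jr_j$;
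\item[(ii)] a uniformly random permutation of $1,\ldots,n$ with a prescribed descent set, where $n-m$ is the length of its longest increasing or decreasing run.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) the generating function is a $q$-multinomial coefficient, which is \eqref{eq:gf} for rows of lengths $r_j$ sharing no column. In (ii) it is the determinant of \cite[Example 2.2.5]{EC}. By the Jacobi--Trudi identity, this is \eqref{eq:gf} for the ribbon whose rows are the increasing runs and whose columns are the decreasing runs. In both cases Theorem \ref{th:skew} applies.
\end{proof}

We can also extend the description of the limit laws in \cite{BKS} to all skew shapes.

\begin{cor}\label{co:laws}
Consider a sequence of skew shapes $\theta$ with $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\aft(\theta)\to\infty$, then $(X_\theta-\mu_\theta)/\sigma_\theta$ converges in distribution to a standard Gaussian.
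\item[(ii)] If $\aft(\theta)=m\geq1$ is fixed, then $(X_\theta-\mu_\theta)/n$ converges in distribution to the law whose density is the centered B-spline of order $m$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), sum the estimate of Theorem \ref{th:skew} over the $k$ with $(k-\mu_\theta)/\sigma_\theta$ in a fixed bounded interval.

For (ii), note that $X_{\theta'}$ has the law of $N-X_\theta$. So we may assume that $\theta$ has a row of length $n-m$. Then $\Lambda_1\geq n-m$, and for large $n$ the proof of Theorem \ref{th:sinc} gives $N-c(\Lambda)\leq n\aft(\Lambda)\leq nm$. By Lemma \ref{le:content},
$$
n\,\E\aft(\Lambda)\geq N-\binom{n-m}2-\binom m2=m(n-m),\qquad\Var\mu_\Lambda\leq\frac{nm}4 .
$$
Thus $\PP(\aft(\Lambda)\neq m)\leq m^2/n$, and $(\mu_\Lambda-\mu_\theta)/n\to0$ in probability. By \eqref{eq:ab} and \eqref{eq:sinc}, $\varphi_\lambda(\omega/n)\to\sinc^m(\omega/2)$ for each $\omega$, uniformly over partitions with $\aft(\lambda)=m$. This is the Fourier transform of the centered B-spline of order $m$.
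\end{proof}

\begin{remark}
We have not computed the constant $C$ in Theorem \ref{th:skew}. The computations for partitions with $n\leq50$ reported in \cite{BKS} suggest the constant $1/9$. Corollary \ref{co:sharp} shows that $1/9$ is valid for all partitions with $\aft(\lambda)$ large enough, and that $1/10$ is not. Table 1 lists the limit of $\varepsilon(\lambda)$ for several families, as given by \eqref{eq:limit} and the case $x=1$ preceding it.

\begin{table}[ht]
\caption{The limit of $\varepsilon(\lambda)$ as $m\to\infty$}
\begin{tabular}{c c c c c}
\hline
shape & $m=o(n)$ & $2$ equal rows & $10$ equal rows & square\\ \hline
$\lim\varepsilon(\lambda)$ & 0.0598 & 0.0898 & 0.0989 & 0.1077\\
\hline
\end{tabular}
\end{table}
\end{remark}

\end{document}
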